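\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\DeclareMathOperator{\cov}{cov}
\newcommand{\Lsl}{L_{\rm sl}}

\title{\bf Monotone formulas of bipartite graphs\\ and conditional disclosure of secrets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every graph $G$ defines a monotone Boolean function $f_G$, which accepts a set of vertices if it contains an edge. A cover of $G$ by complete bipartite graphs gives a monotone formula for $f_G$. We show that for bipartite $G$ the best such formula is optimal, so the single level conjecture for formulas, which is false in general, is true for bipartite graphs. This gives explicit graphs requiring formulas of size $n^2/(\log n)^{O(1)}$, where the earlier bound was $\Omega(n^{3/2})$.

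We then allow arbitrary slice functions as gates, the model behind secret sharing schemes built from conditional disclosure of secrets. Almost all bipartite graphs on $n+n$ vertices still require size $\Theta(n^2/\log n)$, which is the order of the classical upper bound. Finally, we construct graphs for which disclosure protocols that are fully robust on one side, combined by an arbitrary monotone function, need $n^{2-o(1)}$ messages.
\end{abstract}

\section{Monotone formulas of graphs}

The {\em quadratic function} of a graph $G=(V,E)$ is defined on the subsets $Z\subseteq V$ by $f_G(Z)=0$ if $Z$ is independent and $f_G(Z)=1$ otherwise. Regarding the vertices as Boolean variables, we have $f_G=\bigvee_{uv\in E}u\wedge v$. We always suppose that $E\neq\emptyset$. A {\em monotone formula} is a rooted binary tree whose leaves are labelled by variables and whose other nodes, the {\em gates}, are labelled by $\wedge$ or $\vee$. Its {\em size} is the number of leaves. Let $L(G)$ be the smallest size of a monotone formula computing $f_G$.

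The simplest formulas come from coverings. If $E$ is the union of the complete bipartite graphs $P_i\times Q_i$, then
\[
 f_G=\bigvee_i\Bigl(\bigvee_{u\in P_i}u\Bigr)\wedge\Bigl(\bigvee_{v\in Q_i}v\Bigr).
\]
Let $\cov(G)$ be the minimum of the {\em weight} $\sum_i(|P_i|+|Q_i|)$ of such a cover. Chung, Erd\H{o}s and Spencer~\cite{CES}, Tuza~\cite{Tuza} and Bublitz~\cite{Bublitz} determined the largest order of $\cov$. For every graph on $n$ vertices,
\begin{equation}\label{eq:upper}
 L(G)\le\cov(G)=O(n^2/\log n).
\end{equation}

The {\em single level conjecture} for formulas stated that these formulas are optimal. Bublitz~\cite{Bublitz} found a graph with $L(G)<\cov(G)$, and Jukna~\cite{JuknaSL} showed that the ratio can be a power of $n$. Counting shows that $L(G)$ is of order $n^2/\log n$ for most graphs, but the best bound we know of for explicit graphs is $\Omega(n^{3/2})$. It follows from the work of Beimel, G\'al and Paterson~\cite{BGP} on span programs, and from Jukna's inequality $L(G)\ge|E|/2$ for graphs of girth at least five~\cite{JuknaGC,JuknaBook}. It seems to have remained open whether such an inequality survives when $C_4$ is replaced by a larger complete bipartite graph, or whether any explicit graph needs more than $n^{3/2+o(1)}$ leaves. For bipartite graphs there is an exact answer.

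\begin{theorem}\label{th:exact}
Every bipartite graph $G$ satisfies $L(G)=\cov(G)$.
\end{theorem}

In particular, $L(G)\ge|E|/a$ for every $K_{a,a}$-free bipartite graph. The resulting explicit bounds are stated, for a stronger model, in Corollary~\ref{co:explicit}.

\section{Formulas over slices}

\begin{definition}
A Boolean function is a {\em slice function} if, for some $w$, it is $0$ when fewer than $w$ of its inputs are $1$, and it is $1$ when more than $w$ of them are $1$. A {\em formula over slices} is a rooted tree whose leaves are labelled by variables and whose gates compute slice functions of their children, with no bound on the number of children. The smallest number of leaves of such a formula for $f_G$ is denoted by $\Lsl(G)$.
\end{definition}

Since $\wedge$ and $\vee$ are slice functions, $\Lsl(G)\le L(G)$. A direct count of formulas gives no superlinear bound on $\Lsl$: for every graph there is a single slice gate that agrees with $f_G$ on all sets of at most two vertices.

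This model comes from secret sharing. In a scheme for $G$ every vertex receives a share, the two ends of an edge can recover the secret, and independent sets learn nothing about it. Benaloh and Leichter~\cite{BL} turned formulas into schemes by sharing the secret at the root and resharing the pieces down the tree, so that each leaf contributes at least one bit. Liu, Vaikuntanathan and Wee~\cite{LVW} found unexpectedly short shares for slice gates, using protocols for {\em conditional disclosure of secrets} (CDS). This led to shares of size $2^{0.994n}$, and later $1.5^{n+o(n)}$, for all monotone functions of $n$ variables~\cite{LV,AN}. Applebaum, Beimel, Nir, Peter and Pitassi~\cite{ABNPP} studied formulas over slices as a model for these constructions, and proved lower bounds for functions with long minterms.

For graphs, Beimel and Farr\`as~\cite{BF} used CDS to obtain total share size $n^{1+o(1)}$ for almost all $G$. For the worst graph we know of no improvement by a power of $n$ over \eqref{eq:upper}, or over its version with $O(n/\log n)$ bits per vertex due to Erd\H{o}s and Pyber~\cite{EP}. Our main result shows that formulas over slices cannot improve \eqref{eq:upper} by more than a constant factor.

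Let $G$ have partite sets $X$ and $Y$, and let $1\le d\le a$ be integers. Call $G$ {\em $(a,d)$-thin} if for every $a$-set $P\subseteq X$, fewer than $a$ vertices of $Y$ have fewer than $d$ non-neighbours in $P$. Thus $(a,1)$-thin means $K_{a,a}$-free, and every $(a,d)$-thin graph is $K_{a,a}$-free.

\begin{theorem}\label{th:main}
If the bipartite graph $G$ is $(a,d)$-thin, then
\[
 \Lsl(G)\ge\frac{d}{3a^2}\,|E|.
\]
\end{theorem}

\begin{corollary}\label{co:random}
There are constants $c_2>c_1>0$ such that almost all bipartite graphs $G$ on $n+n$ vertices satisfy
\[
 c_1\frac{n^2}{\log n}<\Lsl(G)\le L(G)<c_2\frac{n^2}{\log n}.
\]
\end{corollary}

\begin{corollary}\label{co:explicit}
There is a constant $C$ such that for every large power of two $n$ one can construct, in time polynomial in $n$, a bipartite graph $G$ on $n+n$ vertices with
$L(G)\ge\Lsl(G)\ge n^2/(\log n)^C$.
\end{corollary}

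Some CDS protocols guarantee more privacy than a slice gate does, and random bipartite graphs are easy for them. We deal with these protocols in Section~\ref{s:robust}, using different graphs.

\section{On the number of edges accepted by a formula}

\subsection{The structure of formulas of bipartite graphs}

Fix a formula over slices that computes $f_G$, where $G$ has partite sets $X$ and $Y$. Fixing an input of a slice function gives a slice function or a constant, so we may suppose that no gate is constant. Every node $g$ then computes a monotone function with $g(\emptyset)=0$. We write $g(x)$ and $g(xy)$ for $g(\{x\})$ and $g(\{x,y\})$.

If a gate changes its value, then so does one of its children. This gives the following rule.
\begin{quote}
(D)\quad If $A\subseteq A'$, $g(A)=0$ and $g(A')=1$, then there is a path from $g$ down to a leaf labelled by an element of $A'\setminus A$, all of whose nodes are $0$ on $A$ and $1$ on $A'$.
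\end{quote}

We attach an independent set to each vertex:
\[
 Z_x:=\{x\}\quad(x\in X),\qquad Z_y:=\{y\}\cup(X\setminus N(y))\quad(y\in Y).
\]
A leaf labelled $v$ is $1$ on $Z_v$, and the root is $0$ on $Z_v$. We say that the leaf {\em stops} at its first ancestor that is $0$ on $Z_v$. Let $b_h(v)$ be the number of leaves labelled $v$ that stop at the gate $h$. Then
\begin{equation}\label{eq:size}
 \text{the size of the formula equals }\sum_h\sum_{v\in X\cup Y}b_h(v).
\end{equation}
For a gate $h$ and its children $g$, define
\begin{align*}
 P_g&:=\{x\in X: g(x)=1,\ h(x)=0\},\\
 C_h(x)&:=\{g: x\in P_g\},\qquad U_h(y):=\{g: g(Z_y)=1\}.
\end{align*}
If $x\in P_g$, then (D) with $A=\emptyset$ and $A'=\{x\}$ gives a leaf in the subtree of $g$ that is labelled $x$ and stops at $h$. Hence
\begin{equation}\label{eq:P}
 \sum_{g\text{ child of }h}|P_g|\le\sum_{x\in X}b_h(x).
\end{equation}
Since $Z_y$ contains all non-neighbours of $y$ in $X$, monotonicity gives
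\begin{equation}\label{eq:N}
 g\notin U_h(y)\ \Longrightarrow\ P_g\subseteq N(y).
\end{equation}

\begin{lemma}\label{l:assign}
Every edge $xy$, where $x\in X$ and $y\in Y$, can be assigned to a gate $h$ such that
\[
 b_h(y)\ge1,\qquad C_h(x)\not\subseteq U_h(y),\qquad |U_h(y)|\le|C_h(x)|+b_h(y).
\]
\end{lemma}

\begin{proof}
Call a node $h$ {\em critical} if $h(xy)=1$ and $h(x)=h(Z_y)=0$. The root is critical and no leaf is. Choose a critical gate $h$ with no critical node below it. Let $B$ be the set of its children $g$ with $g(xy)=1$ and $g(x)=0$. By (D), $B$ is not empty.

From each $g\in B$, rule (D) gives a path to a leaf labelled $y$ whose nodes are $0$ on $\{x\}$ and $1$ on $\{x,y\}$. These nodes are not critical, so they are all $1$ on $Z_y$. Thus $g\in U_h(y)$, and the leaf stops at $h$. Different children give different leaves, so
\[
 B\subseteq U_h(y)\quad\text{and}\quad 1\le|B|\le b_h(y).
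\]
The children that are $1$ on $\{x,y\}$ form the set $C_h(x)\cup B$. The gate accepts this set and rejects $U_h(y)$. By monotonicity $C_h(x)\not\subseteq U_h(y)$. A slice function cannot reject a set that is larger than a set it accepts, so $|U_h(y)|\le|C_h(x)|+|B|$.
\end{proof}

\subsection{Counting the edges at one gate}

\begin{lemma}\label{l:gate}
If $G$ is $(a,d)$-thin, then the number of edges assigned to a gate $h$ is at most
\[
 2a\sum_{x\in X}b_h(x)+\frac{3a^2}{d}\sum_{y\in Y}b_h(y).
\]
\end{lemma}

\begin{proof}
We drop the index $h$ and put $S:=\sum_g|P_g|$, summing over the children of $h$. Call a child {\em large} if $|P_g|\ge a$, and {\em small} otherwise. An assigned edge $xy$ is of the {\em first kind} if $C(x)\setminus U(y)$ contains a large child, and of the {\em second kind} otherwise.

As $G$ is $K_{a,a}$-free, \eqref{eq:N} shows that a large child lies outside $U(y)$ for fewer than $a$ vertices $y$. So there are at most $aS$ edges of the first kind.

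Let $s(x)$ be the number of small children in $C(x)$. List the vertices with $s(x)\ge1$ as $x_1,\dots,x_m$ so that
\[
 s(x_1)\ge s(x_2)\ge\dots\ge s(x_m).
\]
We have $m\le S$. Let $xy$ be an edge of the second kind. The nonempty set $C(x)\setminus U(y)$ consists of small children, so $x=x_r$ for some $r$. All the $|C(x)|-s(x)$ large members of $C(x)$ belong to $U(y)$. By Lemma~\ref{l:assign}, $U(y)$ therefore contains at most $s(x)+b(y)$ small children.

Suppose that $j$ of the vertices $x_1,\dots,x_r$ are not adjacent to $y$. Each of them belongs to $P_g$ for at least $s(x)$ small children $g$, and these children lie in $U(y)$ by \eqref{eq:N}. A small child is counted fewer than $a$ times. Hence $js(x)\le a(s(x)+b(y))$, and since $s(x)\ge1$ and $b(y)\ge1$ we get
\begin{equation}\label{eq:j}
 j\le2a\,b(y).
\end{equation}

Cut the list into blocks of $a$ consecutive vertices, the last block possibly being shorter. Let $c(y)$ be the number of full blocks in which $y$ has fewer than $d$ non-neighbours. There are at most $m/a$ full blocks, so thinness gives $\sum_yc(y)\le m$.

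Now fix a vertex $y$ that lies in an edge of the second kind, and take the largest $r$ for which $x_ry$ is such an edge. The blocks before the block of $x_r$ are full. By \eqref{eq:j}, at most $2ab(y)/d$ of them contain $d$ or more non-neighbours of $y$. So the number of edges of the second kind at $y$ is at most
\[
 r\le a\Bigl(\frac{2ab(y)}{d}+c(y)+1\Bigr)\le\frac{3a^2}{d}\,b(y)+a\,c(y).
\]
Summing over $y$ and adding the edges of the first kind, we obtain at most $2aS+(3a^2/d)\sum_yb(y)$ edges. The lemma follows from \eqref{eq:P}.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
By \eqref{eq:upper} it suffices to extract a cover from a monotone formula for $f_G$. For a child $g$ of a gate $h$ put
\[
 Q_g:=\{y\in Y: b_h(y)\ge1,\ g\notin U_h(y)\}.
\]
By \eqref{eq:N} we have $P_g\times Q_g\subseteq E$, and by Lemma~\ref{l:assign} these complete bipartite graphs cover $E$. If $b_h(y)\ge1$, then one of the two children of $h$ is $1$ on $Z_y$, so $y$ belongs to $Q_g$ for at most one child $g$ of $h$. Together with \eqref{eq:P} and \eqref{eq:size}, this shows that the weight of the cover is at most the size of the formula.
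\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Add up the bounds of Lemma~\ref{l:gate} over all gates, and use \eqref{eq:size} and $2a\le3a^2/d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:random}]
Let $a=\lceil20\ln n\rceil$ and $d=\lceil a/4\rceil$. By Chernoff's inequality, a given $y$ has fewer than $d$ non-neighbours in a given $a$-set with probability at most $e^{-a/8}$. So the random bipartite graph fails to be $(a,d)$-thin with probability at most $n^{2a}e^{-a^2/8}=o(1)$. With high probability it also has at least $n^2/3$ edges, and then Theorem~\ref{th:main} gives $\Lsl(G)\ge n^2/(36a)$. The upper bound is \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:explicit}]
The two-source extractors of Li~\cite{Li} give, in polynomial time, a two-colouring of the edges of $K_{n,n}$ with no monochromatic $K_{a,a}$, where $a=(\log n)^{O(1)}$. Apply Theorem~\ref{th:main} with $d=1$ to the larger colour class.
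\end{proof}

The norm graphs of Koll\'ar, R\'onyai and Szab\'o~\cite{KRS} are simpler examples. For fixed $s$ they give bipartite graphs with $\Omega(n^{2-1/s})$ edges and no $K_{s,s!+1}$, so these graphs have $\Lsl(G)=\Omega(n^{2-1/s})$.

\section{Robust disclosure and $t$-covers}\label{s:robust}

In a two-server CDS protocol, each vertex of two disjoint sets $P$ and $Q$ receives a message, and a secret is disclosed to the edges of a prescribed graph $H\subseteq P\times Q$. Applebaum, Beimel, Nir and Peter~\cite{ABNP} constructed {\em robust} protocols, which keep the secret from an independent set of $H$ with at most $t$ vertices on one side and arbitrarily many on the other. We model such a protocol by the gate that accepts $Z$ if $Z$ contains an edge of $H$, or if $Z$ has more than $t$ vertices in both $P$ and $Q$. We charge only $|P|+|Q|$ for it, one unit per message.

Suppose that $f_G=\Phi(g_1,\dots,g_m)$, where the $g_i$ are such gates and $\Phi$ is any monotone function, provided at no cost. For every edge $e$ and every independent set $Z$, some $g_i$ must accept $e$ and reject $Z$. So the total cost is at least the following parameter.

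\begin{definition}
A {\em $t$-cover} of $G$ is a family of pairs $(P_i,Q_i)$ of disjoint vertex sets with the following property. For every edge $e$ and every independent set $Z$ there is an $i$ such that $e$ joins $P_i$ to $Q_i$ and
\[
 \min\{|Z\cap P_i|,|Z\cap Q_i|\}\le t.
\]
The minimum of $\sum_i(|P_i|+|Q_i|)$ over all $t$-covers is denoted by $\cov_t(G)$.
\end{definition}

Let $|X|=|Y|=n$ and $1\le t\le n$. Splitting $X$ into sets of size at most $t$ and pairing each of them with $Y$ gives $\cov_t(G)\le3n^2/t$. For almost all bipartite graphs and $t\ge2\log_2n$, the single pair $(X,Y)$ is already a $t$-cover. Nevertheless, the trivial bound is nearly tight in the worst case.

\begin{theorem}\label{th:robust}
There is a constant $c$ such that for every large $n$ there is a bipartite graph $G$ on $n+n$ vertices with
\[
 \cov_t(G)\ge\frac{n^2}{t}\,2^{-c(\log n)^{4/5}}\qquad\text{for all }t\ge1.
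\]
\end{theorem}

\subsection{Intersections of Ruzsa--Szemer\'edi graphs}

Let $k\ge7$ be an integer and put
\[
 q:=2^{k^2},\qquad D:=k^3,\qquad n:=q^D=2^{k^5},\qquad\theta:=2^{6k^4}\le n/2.
\]
We start from a dense graph whose edges split into few induced matchings, as in the work of Ruzsa and Szemer\'edi~\cite{RS}. We use the version of Behrend's sphere argument that underlies the constructions of Fox and Loh~\cite{FL} and of Alon, Moitra and Sudakov~\cite{AMS}.

The squared distances in $\Pi:=\{1,\dots,q\}^D$ take at most $Dq^2\le q^3$ values. Let $\rho$ be a most frequent one. Let $G_0$ have a left and a right copy of $\Pi$ as its partite sets, and join $u$ to $v$ if $\|u-v\|^2=\rho$. Then $G_0$ has at least $n^2/q^3$ edges. For each of the at most $2^Dn$ points $z\in\Pi+\Pi$, let $M_z$ be the set of edges $uv$ with $u+v=z$. Their ends lie on the sphere with centre $z/2$ and diameter $\sqrt\rho$, and two points of this sphere are at distance $\sqrt\rho$ only if they are antipodal. So $M_z$ is an induced matching.

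Let $|X|=|Y|=n$. For each $(i,j)\in[k]^2$ take bijections $x\mapsto x_{ij}$ from $X$ to the left copy of $\Pi$ and $y\mapsto y_{ij}$ from $Y$ to the right copy. Define $G$ by
\[
 xy\in E\quad\Longleftrightarrow\quad x_{ij}y_{ij}\in E(G_0)\text{ for all }(i,j)\in[k]^2.
\]

To each edge $xy$ of $G$ we attach a random set $Z_{xy}$. For every $(i,j)$, consider the matching $M_z$ that contains $x_{ij}y_{ij}$, and form a set $I_{ij}$ by choosing one end of each of its edges. All choices are uniform and independent. Put
\[
 Z_{xy}:=\bigcup_{i=1}^k\{x'\in X: x'_{ij}\in I_{ij}\text{ for all }j\}\ \cup\
 \bigcup_{j=1}^k\{y'\in Y: y'_{ij}\in I_{ij}\text{ for all }i\}.
\]
This set is always independent in $G$. Indeed, if $x'$ is included through row $i$ and $y'$ through column $j$, then $x'_{ij}$ and $y'_{ij}$ both lie in $I_{ij}$, which is independent in $G_0$.

\begin{lemma}\label{l:hit}
The bijections can be chosen so that $|E|\ge n^22^{-3k^4-1}$, every $\theta$-set $T\subseteq X$ contains a vertex $x$ with
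\begin{equation}\label{eq:hit}
 \sum_{y\in N(x)}\Pr\bigl[Z_{xy}\cap T\subseteq\{x\}\bigr]\le\theta,
\end{equation}
and the same holds with the roles of $X$ and $Y$ exchanged.
\end{lemma}

\begin{proof}
Choose the $2k^2$ bijections uniformly and independently. First condition on those defined on $X$, and fix a $\theta$-set $T\subseteq X$.

For $i\in[k]$ and $\mathbf z\in(\Pi+\Pi)^k$, let $m_i(\mathbf z)$ be the number of $x\in T$ such that, for all $j$, the point $x_{ij}$ is the left end of an edge of $M_{z_j}$. For $x\in T$ and $\mathbf v\in\Pi^k$ define
\[
 \mu_i(x,\mathbf v):=(1-2^{-k})^{m_i(\mathbf z)-1},\qquad\text{where }z_j=x_{ij}+v_j,
\]
if $x_{ij}v_j\in E(G_0)$ for all $j$. Otherwise let $\mu_i(x,\mathbf v):=0$. For an array $\mathbf w\in\Pi^{k\times k}$ with rows $\mathbf w_1,\dots,\mathbf w_k$, let $\mu(x,\mathbf w):=\prod_i\mu_i(x,\mathbf w_i)$. Distinct vertices have distinct labels in every position, and distinct rows use independent choices. Hence for every edge $xy$ with $x\in T$,
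\begin{equation}\label{eq:mu}
 \Pr\bigl[Z_{xy}\cap T\subseteq\{x\}\bigr]=\mu\bigl(x,(y_{ij})\bigr).
\end{equation}

Each $\mathbf z$ arises from exactly $m_i(\mathbf z)$ pairs $(x,\mathbf v)$ with $\mu_i(x,\mathbf v)\ne0$. Also $m(1-2^{-k})^{m-1}\le2^k$ for every $m\ge0$, since $m2^{-k}(1-2^{-k})^{m-1}$ is a binomial probability. Therefore
\[
 \sum_{x\in T}\sum_{\mathbf v\in\Pi^k}\mu_i(x,\mathbf v)
 =\sum_{\mathbf z}m_i(\mathbf z)(1-2^{-k})^{m_i(\mathbf z)-1}
 \le(2^Dn)^k2^k\le2^{2k^4}n^k.
\]
Let $\bar\mu_i(x)$ be the average of $\mu_i(x,\mathbf v)$ over $\mathbf v$. Averaging over $T$, we find a vertex $x=x(T)$ with $\frac1k\sum_i\bar\mu_i(x)\le2^{2k^4}/\theta=2^{-4k^4}$. By the inequality of arithmetic and geometric means, the average of $\mu(x,\mathbf w)$ over all arrays is
\[
 \prod_{i=1}^k\bar\mu_i(x)\le2^{-4k^5}=n^{-4}.
\]
Call $\mathbf w$ {\em bad for $T$} if $\mu(x(T),\mathbf w)>1/n$. At most an $n^{-3}$ fraction of the arrays are bad for $T$. If fewer than $\theta$ vertices $y$ have a bad array $(y_{ij})$, then \eqref{eq:hit} follows from \eqref{eq:mu}.

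Now reveal the bijections defined on $Y$. Given $\theta$ vertices receive prescribed arrays with probability at most $(2/n)^{k^2\theta}$. So all their arrays are bad for $T$ with probability at most $(2^{k^2}n^{-3})^\theta$. There are at most $n^{2\theta}$ choices for $T$ and these vertices. Thus the assertion about subsets of $X$ fails with probability at most $(2^{k^2}/n)^\theta\le n^{-2}$. By symmetry the same is true for $Y$.

Finally, the expectation of $|E|$ is at least $n^2q^{-3k^2}=n^22^{-3k^4}$, and $|E|\le n^2$. So $|E|\ge n^22^{-3k^4-1}$ holds with probability at least $2^{-3k^4-1}>2n^{-2}$. With positive probability all three assertions hold.
\end{proof}

\subsection{The weight of a $t$-cover}

\begin{proof}[Proof of Theorem~\ref{th:robust}]
First let $n=2^{k^5}$, and take $G$ from Lemma~\ref{l:hit}. For $P\subseteq X$ and $Q\subseteq Y$, write $E(P,Q)$ for the set of edges between them. Fewer than $\theta$ vertices $x\in P$ satisfy $\sum_{y\in N(x)}\Pr[Z_{xy}\cap P\subseteq\{x\}]>\theta$, because a set $T$ of $\theta$ such vertices would violate \eqref{eq:hit}. Each of them lies in at most $|Q|$ edges of $E(P,Q)$, so
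\begin{equation}\label{eq:rect}
 \sum_{xy\in E(P,Q)}\Pr\bigl[Z_{xy}\cap P\subseteq\{x\}\bigr]\le\theta(|P|+|Q|).
\end{equation}

Colour the vertices of $P$ independently and uniformly with $2t$ colours. If $|Z_{xy}\cap P|\le t$, then with probability at least $1/2$ no vertex of $(Z_{xy}\cap P)\setminus\{x\}$ has the colour of $x$. Applying \eqref{eq:rect} to each colour class, we get
\begin{equation}\label{eq:rectt}
 \sum_{xy\in E(P,Q)}\Pr\bigl[|Z_{xy}\cap P|\le t\bigr]\le2\theta(|P|+2t|Q|)\le4t\theta(|P|+|Q|).
\end{equation}
The same final bound holds with $|Z_{xy}\cap Q|$ in place of $|Z_{xy}\cap P|$.

Consider a $t$-cover of $G$. Replacing each pair $(P,Q)$ by $(P\cap X,Q\cap Y)$ and $(Q\cap X,P\cap Y)$ gives a $t$-cover of the same weight. So we may suppose that $P_i\subseteq X$ and $Q_i\subseteq Y$. Since $Z_{xy}$ is always independent, every edge $xy$ satisfies
\[
 1\le\sum_{i:\,xy\in E(P_i,Q_i)}\Bigl(\Pr\bigl[|Z_{xy}\cap P_i|\le t\bigr]+\Pr\bigl[|Z_{xy}\cap Q_i|\le t\bigr]\Bigr).
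\]
Summing over the edges and using \eqref{eq:rectt}, we obtain $|E|\le8t\theta\sum_i(|P_i|+|Q_i|)$. Hence $\cov_t(G)\ge(n^2/t)\,2^{-9k^4-4}$.

For general $n$, take the largest $k$ with $2^{k^5}\le n$ and add isolated vertices. The theorem follows, because $2^{k^5}\ge n2^{-O(k^4)}$ and $k^4\le(\log_2n)^{4/5}$.
\end{proof}

\section{Conclusion}

We have compared three ways of computing $f_G$ with covering $G$ by complete bipartite graphs. Monotone formulas gain nothing on any bipartite graph. Formulas over slices gain at most a constant factor on almost all bipartite graphs. Robust disclosure gates with $t=n^{o(1)}$, applied to the variables, gain at most a factor $n^{o(1)}$ in the worst case.

These are lower bounds for methods of constructing secret sharing schemes. They do not bound the share size of arbitrary schemes, or even of linear ones. Nor do they cover formulas in which robust disclosure gates are nested, or are mixed with slice gates reading the variables directly. A natural next model is that of monotone real formulas (see~\cite{ABNPP}), whose gates are nondecreasing real functions of two arguments.

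\begin{prob}
Are there graphs on $n$ vertices for which every monotone real formula computing $f_G$ has size $n^{2-o(1)}$?
\end{prob}

The proofs of Theorems~\ref{th:exact} and~\ref{th:main} use the fact that the sets $Z_y$ are independent. They say nothing about formulas that only need to be correct on pairs of vertices, which is the setting of graph complexity~\cite{JuknaGC}. They also do not extend directly to graphs with odd cycles.

\begin{prob}
Is it true that $L(G)=\Omega(\cov(G))$ for every triangle-free graph $G$?
\end{prob}

\end{document}
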